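\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate, hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lc}{\mathcal{L}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Stably finite crossed products and Cuntz comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An automorphism $\alpha$ of a unital C$^*$-algebra $A$ is said to \emph{compress} the Cuntz semigroup if $x+\alpha(z)\ll z$ for some $x,z\in\Cu(A)$ with $x\neq0$. We show that $A\rtimes\Z$ is stably finite precisely when this does not happen. No hypothesis is placed on $A$. This extends to all C$^*$-algebras the finiteness criteria of Pimsner for commutative algebras and of N.~Brown for AF-algebras.

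We obtain the corresponding criteria for reduced crossed products of exact C$^*$-algebras by free groups and for Cuntz--Pimsner algebras of unital, injective, finitely generated projective correspondences. There is no such criterion for $\Z^2$: we give an approximately inner action on a quasidiagonal Type I algebra whose crossed product is not stably finite.
\end{abstract}

\maketitle

\section{Introduction}

A C$^*$-algebra $A$ is called \emph{stably finite} if every isometry in a matrix algebra over its unitization $\tilde A$ is a unitary. (We put $\tilde A=A$ when $A$ is unital.) This property need not pass to crossed products. If an action moves a piece of $A$ strictly inside itself, the implementing unitaries can be used to build a proper isometry. The finiteness problem for crossed products asks for a condition on the action which detects \emph{all} proper isometries. For the integers there are two classical answers, given in \cite{Pimsner83} and \cite{Brown}.

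\begin{theorem}[Pimsner, Brown]\label{thm:classical}
\leavevmode
\begin{enumerate}
\item If $h$ is a homeomorphism of a compact metrizable space $X$, then $C(X)\rtimes\Z$ is stably finite if and only if there is no open set $U$ for which $h(\overline U)$ is a proper subset of $U$.
\item If $\alpha$ is an automorphism of an AF-algebra $A$, then $A\rtimes\Z$ is stably finite if and only if $\{x-\alpha_*(x):x\in\mathrm K_0(A)\}\cap\mathrm K_0^+(A)=\{0\}$.
\end{enumerate}
\end{theorem}

Crossed products by free groups were studied by Kerr and Nowak \cite{KerrNowak}. Brown's criterion was extended to free groups by Rainone \cite{Rainone14}, and then to AH-algebras of real rank zero by Rainone and Schafhauser \cite{RS}. A version for Cuntz--Pimsner algebras with AF coefficients is in \cite{Schafhauser15}. These results also give finite dimensional approximations of the algebras concerned, and they rely on strong structural assumptions on the coefficients.

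When $A$ has few projections, the Cuntz semigroup $\Cu(A)$ is the natural substitute for $\mathrm K_0(A)$. It has been used in this way in \cite{Rainone17}, \cite{Schafhauser17} and \cite{ACHMT}, mainly for minimal actions. There, any invariant trace is faithful, and so finiteness can be certified by a trace. A general finite crossed product has no faithful trace. To our knowledge, the problem has remained open even for automorphisms of nuclear C$^*$-algebras. We solve it for automorphisms of all C$^*$-algebras.

\begin{theorem}\label{thm:Z}
Let $\alpha$ be an automorphism of a C$^*$-algebra $A$. Then $A\rtimes\Z$ is stably finite if and only if there are no $x,z\in\Cu(\tilde A)$ with $x\ne0$ and $x+\alpha(z)\ll z$.
\end{theorem}

For other groups, several translates must be allowed at once.

\begin{definition}\label{def:compress}
An action of a group $G$ on a C$^*$-algebra $A$ \emph{compresses} $\Cu(A)$ if there are $g_1,\dots,g_n\in G$ and $x,z_1,\dots,z_n\in\Cu(A)$ with $x\neq0$ and
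\[ x+g_1z_1+\dots+g_nz_n\ll z_1+\dots+z_n. \]
\end{definition}

\begin{theorem}\label{thm:free}
Let a free group $F$ act on an exact C$^*$-algebra $A$. Then $A\rtimes_\lambda F$ is stably finite if and only if the action does not compress $\Cu(\tilde A)$.
\end{theorem}

Exactness cannot be dropped here. The recent counterexample to the quasitrace problem gives a unital, stably finite algebra $A$ such that $A\otimes\mathrm C^*_\lambda(\mathbb F_2)$ is properly infinite (\cite{OpenAI}; see also \cite{BlackadarRordam}). Theorem \ref{thm:Z} does apply to such algebras.

Both theorems are special cases of results on graded C$^*$-algebras (Theorems \ref{thm:Zgraded} and \ref{thm:Fgraded}), which also cover Cuntz--Pimsner algebras. A finitely generated projective correspondence $X$ over $A$ induces a map $X_*$ on $\Cu(A)$, given on Hilbert modules by $E\mapsto E\otimes_AX$.

\begin{theorem}\label{thm:CP}
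Let $A$ be a unital C$^*$-algebra and let $X$ be a finitely generated projective correspondence over $A$ whose left action is unital and injective. Then $\mathcal O_X$ is stably finite if and only if there are no $x,y,z\in\Cu(A)$ with $x\neq0$ and
\[ x+y+X_*z\ll X_*y+z. \]
\end{theorem}

The restriction to free groups is not an artifact of the method. Approximately inner automorphisms act trivially on the Cuntz semigroup, so the next result rules out any criterion of this kind for $\Z^2$.

\begin{theorem}\label{thm:Z2}
There is an action of $\Z^2$ by approximately inner automorphisms on a unital, separable, quasidiagonal, Type I algebra $A$ such that $A\rtimes\Z^2$ is not stably finite.
\end{theorem}

Our proofs construct no finite dimensional approximations, and we make no claims about quasidiagonality or the MF property. We start from a proper isometry, cut it along an edge of the Cayley tree, and record its flux across that edge in the Cuntz semigroup. Such cuts go back to Pimsner and Voiculescu \cite{PV82}, and they were used to compute ranges of traces in \cite{Pimsner85}. For $\Z$, comparing two distant cuts produces a compression directly. For a non-abelian free group, the fluxes at a vertex have to be added. We do this with a real valued index, obtained from a Tarski-type Hahn--Banach argument and a version of Krein's trace formula.

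Section 2 sets up notation for Cuntz semigroups and gradings. Gradings by $\Z$ are treated in Section 3 and gradings by free groups in Section 4. The theorems above are deduced in Section 5, together with a K-theoretic criterion for algebras of real rank zero.

\section{Preliminaries}

\subsection{The Cuntz Semigroup}

For positive $a,b\in A\otimes\K$, write $a\precsim b$ if $y_n^*by_n\to a$ for some sequence $(y_n)$. The classes $[a]$ for the associated equivalence relation form the ordered monoid $\Cu(A)$. We write $x\ll[b]$ if $x\le[(b-\varepsilon)_+]$ for some $\varepsilon>0$. The following facts can be found in \cite{CEI} and \cite{GP}.
\begin{itemize}
\item The relation $\ll$ is compatible with addition, and $[p]\ll[p]$ for every projection $p$.
\item Increasing sequences have suprema, and every element is the supremum of a $\ll$-increasing sequence.
\item The functor $\Cu$ preserves sequential inductive limits, and is unchanged by passing to a full corner.
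\item If $I$ is a closed ideal of $A$, then $\Cu(I)$ is a hereditary submonoid of $\Cu(A)$.
\end{itemize}

We will often use the implication
\begin{equation}\label{eq:order}
a\le Y^*bY\quad\Longrightarrow\quad a_+\precsim b_+.
\end{equation}
Here $a$ and $b$ are self-adjoint matrices over the multiplier algebra $M(A)$ whose positive parts have entries in $A$. It holds because $a_+^2\le a_+^{1/2}Y^*b_+Ya_+^{1/2}$.

Let $f_\varepsilon$ be the continuous function which is $0$ on $[0,\varepsilon]$, is $1$ on $[2\varepsilon,\infty)$, and is linear in between. The next lemma is the scaling element argument of \cite{BC}.

\begin{lemma}\label{lem:scaling}
If $x+z\ll z$ for some $x,z\in\Cu(B)$ with $x\ne0$, then $B$ is not stably finite.
\end{lemma}

\begin{proof}
Write $z=[a]$ and $x=[b]$. Choose $\varepsilon>0$ with $a\oplus b\precsim(a-2\varepsilon)_+$ and $f_\varepsilon(b)\neq0$. By Proposition 2.4 in \cite{Rordam}, there are $y_1,y_2\in B\otimes\K$ such that
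\[ y_1^*y_1=f_\varepsilon(a),\qquad y_2^*y_2=f_\varepsilon(b),\qquad y_1^*y_2=0, \]
and each $y_iy_i^*$ lies in the hereditary subalgebra generated by $(a-2\varepsilon)_+$. In particular $f_\varepsilon(a)y_i=y_i$. So $v=y_1+(1-f_\varepsilon(a))^{1/2}$ satisfies $v^*v=1$ and $v^*y_2=0$. Thus the unitization of $B\otimes\K$ contains a proper isometry. By approximation and polar decomposition, so does a matrix algebra over $\tilde B$.
\end{proof}

\begin{lemma}\label{lem:telescope}
Let $\gamma$ be an automorphism of $\Cu(A)$, and suppose that $x+y+\gamma^mz\ll\gamma^ny+z$ with $m,n\ge1$. Then $x+Y+\gamma Z\ll\gamma Y+Z$ for some $Y,Z\in\Cu(A)$. If $z=0$, we may take $Z=0$.
\end{lemma}

\begin{proof}
Choose $y'\ll y$ and $z'\ll z$ with $x+y+\gamma^mz\ll\gamma^ny'+z'$. Interpolate to obtain
\[ y'\ll y_{n-1}\ll\dots\ll y_0=y,\qquad z'\ll z_0\ll\dots\ll z_{m-1}=z. \]
Put $Y=\sum_{i<n}\gamma^iy_i$ and $Z=\sum_{i<m}\gamma^iz_i$. The required relation is the sum of the relation $x+y_0+\gamma^mz_{m-1}\ll\gamma^ny_{n-1}+z_0$, the relations $\gamma^iy_i\ll\gamma^iy_{i-1}$ for $0<i<n$, and the relations $\gamma^iz_{i-1}\ll\gamma^iz_i$ for $0<i<m$.
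\end{proof}

\subsection{Graded Algebras}\label{sec:graded}

Let $G$ be a discrete group. A unital C$^*$-algebra $B$ is \emph{$G$-graded} if it is equipped with a unital embedding $\delta:B\to B\otimes\mathrm C^*_\lambda(G)$ such that the subspaces
\[ B_g=\{b\in B:\delta(b)=b\otimes\lambda_g\} \]
have dense span. Reduced crossed products of unital algebras are graded, and a $\Z$-grading is the same thing as a circle action.

Let $E_{g,h}$ be the matrix units of $\K(\ell^2G)$. The \emph{dual algebra} of $B$ is
\[ D=\overline{\operatorname{span}}\{b\otimes E_{g,h}:g,h\in G,\ b\in B_{gh^{-1}}\}\subseteq B\otimes\K(\ell^2G). \]
It contains the projections $p_g=1\otimes E_{g,g}$. For $H\subseteq G$, put $P_H=\sum_{g\in H}p_g\in M(D)$. As $K$ runs over the finite subsets of $G$, the $P_K$ form an approximate unit for $D$.

The right regular representation $\rho$ gives the \emph{dual action} $\beta_s=\Ad(1\otimes\rho_s)$ on $D$, with $\beta_s(p_g)=p_{gs^{-1}}$. We identify $B$ with $\delta(B)\subseteq M(D)$. Then $\beta$ fixes $B$ pointwise. Every $b\in B$ has Fourier coefficients $b_g\in B_g$, determined by $p_gbp_h=b_{gh^{-1}}\otimes E_{g,h}$. Since the trace on $\mathrm C^*_\lambda(G)$ is faithful, $p_gbp_g\neq0$ whenever $b$ is positive and non-zero.

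Call $H\subseteq G$ \emph{almost invariant} if $gH\mathbin{\triangle}H$ is finite for all $g\in G$. For $b\in B_g$ we have
\begin{equation}\label{eq:comm}
bP_H-P_Hb=b\,(P_H-P_{g^{-1}H}).
\end{equation}
Hence $P_H$ commutes with $B$ modulo $D$ when $H$ is almost invariant.

Replacing $B$ by $\mathbb M_n(B)$ replaces $D$ by $\mathbb M_n(D)$, and changes neither $\Cu(D)$ nor the action on it.

\begin{lemma}\label{lem:easy}
If the dual action compresses $\Cu(D)$, then $B$ is not stably finite.
\end{lemma}

\begin{proof}
The inclusion $D\subseteq B\otimes\K(\ell^2G)$ induces a map $\Cu(D)\to\Cu(B)$ which sends non-zero elements to non-zero elements. This map is $\beta$-invariant, because each $\beta_s$ is implemented by a unitary multiplier of $B\otimes\K(\ell^2G)$. Now apply Lemma \ref{lem:scaling}.
\end{proof}

\section{Gradings by the Integers}

In this section the group is written additively, and $\gamma=\beta_{-1}$, so that $\gamma(p_j)=p_{j+1}$.

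\begin{theorem}\label{thm:Zgraded}
Let $B$ be a unital $\Z$-graded C$^*$-algebra with dual algebra $D$. The following are equivalent:
\begin{enumerate}
\item $B$ is not stably finite;
\item there are $x,y,z\in\Cu(D)$ with $x\neq0$ and $x+y+\gamma z\ll\gamma y+z$;
\item the dual action compresses $\Cu(D)$.
\end{enumerate}
If $\gamma[p_0]=[p_0]$, one may take $z=0$ in \textup{(2)}.
\end{theorem}

\begin{proof}
Clearly (2) implies (3), and (3) implies (1) by Lemma \ref{lem:easy}. Assume (1). After passing to matrices, there is an isometry $v\in B$ with $e=1-vv^*\ne0$. Put
\[ P_k=\sum_{j\le k}p_j,\qquad a_k=vP_kv^*+eP_ke. \]
Then $0\le a_k\le1$ and $\gamma(a_k)=a_{k+1}$. Also $a_k-P_k\in D$, since $P_k$ commutes with $B$ modulo $D$. Fix $0<\eta<1/4$ with $\eta<\|p_0ep_0\|$.

We first compare $a_0$ with $a_L$ for large $L$. For $j,L\ge1$, put $q=p_1+\dots+p_L$ and consider the row
\[ Y=(a_0,\ vq,\ ep_j). \]
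Using $ev=0$, we find that $Y^*Y$ has diagonal entries $a_0^2$, $q$ and $p_jep_j$. Its only off-diagonal entries that can be non-zero are $eP_0ep_j$ and its adjoint. Moreover,
\[ (1-a_L)Y=\big(e(1-P_L)eP_0e,\ 0,\ e(1-P_L)ep_j\big). \]
The elements $P_0e(1-P_0)$ and $ep_j$ lie in $D$. So $\|P_0ep_j\|\to0$ as $j\to\infty$, and for fixed $j$ we have $\|(1-a_L)Y\|\to0$ as $L\to\infty$. We may therefore fix $j$, and then $L$, so that
\begin{equation}\label{eq:gram}
\big\|Y^*(4a_L-3)Y-\diag(a_0^2,\,q,\,p_jep_j)\big\|<\eta.
\end{equation}

Next we truncate. For $m\ge L$, put $Q=\sum_{|i|\le m}p_i$ and $c=Qa_0Q\in D$, and let $Y_m=(c,\,Qvq,\,Qep_j)$. As $m\to\infty$, the projection $Q$ asymptotically commutes with $a_0$. Hence $\|Y_m-Y\diag(Q,1,1)\|\to0$ and $\|Qa_0^2Q-c^2\|\to0$. Since $QY_m=Y_m$, it follows from \eqref{eq:gram} that for large $m$,
\[ \diag(c^2,\,q,\,p_jep_j)-\eta\le Y_m^*(4Qa_LQ-3)Y_m. \]
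Put $x=[(p_jep_j-\eta)_+]$ and $y=[(c-\tfrac12)_+]$. Then $x\ne0$ because $\|p_jep_j\|=\|p_0ep_0\|$. By \eqref{eq:order} and the inequality $\eta<1/4$,
\begin{equation}\label{eq:lower}
x+y+[q]\le[(Qa_LQ-\tfrac34)_+].
\end{equation}

Finally, we bound the right side using translation invariance. Put $Q'=\gamma^{-L}(Q)$, so that $Qa_LQ=\gamma^L(Q'a_0Q')$. Let $r=\sum_{-m-L\le i<-m}p_i$. Then $Q'P_0=r+QP_0$. Since $a_0-P_0\in D$, this gives
\[ \|Q'a_0Q'-(r+c)\|\to0\qquad(m\to\infty). \]
Fix $m$ for which \eqref{eq:lower} holds and this norm is less than $1/12$. As $rc=0$, we obtain
\[ [(Qa_LQ-\tfrac34)_+]\le\gamma^L[(c-\tfrac23)_+]+\gamma^L[r]\ll\gamma^Ly+z, \]
where $z=\gamma^L[r]$. Note that $\gamma^{m+1}z=[q]$. Together with \eqref{eq:lower}, this shows
\[ x+y+\gamma^{m+1}z\ll\gamma^Ly+z, \]
and (2) follows from Lemma \ref{lem:telescope}. If $\gamma[p_0]=[p_0]$, then $\gamma z=z$. In that case $x+(y+z)\ll\gamma^L(y+z)$, and the last sentence of that lemma applies.
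\end{proof}

\section{Gradings by Free Groups}

\subsection{A Relative Index}\label{sec:index}

Throughout this subsection, $B$ is a unital $G$-graded C$^*$-algebra with dual algebra $D$, and we assume the following.
\begin{itemize}
\item The algebra $D$ is exact, and the dual action does not compress $\Cu(D)$.
\item A closed ideal $I$ of $D$ is given, which is generated by the orbit of a non-zero positive element $c_0$.
\item The class $w=[c_0]$ satisfies $w\ll w'$ for some $w'\in\Cu(I)$.
\end{itemize}
We will construct a trace on $I$, and then extend it to certain elements outside $I$.

Let $S=\{x\in\Cu(D):x\ll y\text{ for some }y\}$. Let $V$ be the real vector space whose basis is the set of $G$-orbits in $S$, and write $\bar x$ for the orbit of $x$. Let $C\subseteq V$ be the convex cone generated by the vectors
\[ \sum_j\bar y_j-\sum_i\bar x_i,\qquad\text{where }x_i,y_j\in S\text{ and }\sum_ix_i\ll\sum_jy_j. \]
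Empty sums are allowed. Write $\xi\preceq\zeta$ if $\zeta-\xi\in C$, and put
\[ V_0=\{\xi\in V:-n\bar w\preceq\xi\preceq n\bar w\text{ for some }n\ge1\}. \]

\begin{lemma}\label{lem:d}
There is a linear map $d:V\to\mathbb R$ with $d(\bar w)=1$ such that
\begin{equation}\label{eq:squeeze}
\xi\preceq\zeta\preceq\xi'\ \text{ and }\ \xi'-\xi\in V_0\quad\Longrightarrow\quad d(\xi)\le d(\zeta)\le d(\xi').
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $-\bar w\in C$. Then $-\bar w$ is a non-negative combination of finitely many generators. The generators are integer vectors, so the coefficients may be taken to be rational. A sum of generators is again a generator. Hence there are $n\ge1$ and a relation $\sum x_i\ll\sum y_j$ with
\[ \sum\bar x_i=n\bar w+\sum\bar y_j. \]
The list of the $x_i$ therefore consists of $n$ translates of $w$ and one translate of each $y_j$. This is a compression, contrary to our assumption.

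So $-\bar w\notin C$. By the Hahn--Banach theorem, applied to the sublinear function $\xi\mapsto\inf\{t:\xi\preceq t\bar w\}$, there is a linear functional $d$ on $V_0$ which is non-negative on $C\cap V_0$ and satisfies $d(\bar w)=1$. Extend $d$ linearly to $V$ in any way. Under the hypothesis of \eqref{eq:squeeze}, both $\zeta-\xi$ and $\xi'-\zeta$ lie in $C\cap V_0$, and the conclusion follows.
\end{proof}

If $x'\ll x$ in $\Cu(I)$, then $x'\ll g_1w+\dots+g_nw$ for some $g_i\in G$, so $\bar x'\in V_0$. Define
\[ \mu(x)=\sup\{d(\bar x'):x'\ll x\},\qquad x\in\Cu(I). \]
By \eqref{eq:squeeze},
\begin{equation}\label{eq:mu}
0\le\mu(x')\le d(\bar x')\le\mu(x)\qquad\text{whenever }x'\ll x\text{ in }\Cu(I).
\end{equation}

\begin{lemma}\label{lem:trace}
There is a non-zero, densely defined, lower semicontinuous, $G$-invariant trace $\tau$ on $I$ such that $\mu([a])=\lim_n\tau(a^{1/n})$ for all $a\in I_+$. Moreover, $\tau(c_0)<\infty$.
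\end{lemma}

\begin{proof}
The function $\mu$ is invariant and preserves zero, order, and suprema of increasing sequences. If $z'\ll x+y$, there are $x'\ll x$ and $y'\ll y$ with $z'\ll x'+y'$. Conversely, if $x'\ll x$ and $y'\ll y$, there is a $z'$ with $x'+y'\ll z'\ll x+y$. By \eqref{eq:squeeze}, it follows that $\mu$ is additive.

Every such functional on $\Cu(I)$ is given by the stated formula for a unique lower semicontinuous 2-quasitrace $\tau$ on $I$ (Proposition 4.2 in \cite{ERS}). On an exact C$^*$-algebra, every lower semicontinuous 2-quasitrace is a trace (\cite{Haagerup} and Remark 2.29(i) in \cite{BK}). By \eqref{eq:mu}, $\tau$ is finite on $(a-\varepsilon)_+$ for all $a\in I_+$ and $\varepsilon>0$. Also $\mu(w)\le1\le\mu(w')$, which gives the remaining claims.
\end{proof}

This is the only place where exactness is used. Let
\[ \Lc=\{k\in I:\tau(|k|)<\infty\},\qquad\|k\|_\Lc=\|k\|+\tau(|k|). \]
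Then $\Lc$ is a Banach bimodule over $M(D)$. The trace extends to a continuous linear functional on $\Lc$, and $\tau(ak)=\tau(ka)$ for $a\in M(D)$ and $k\in\Lc$. These standard facts follow by extending $\tau$ to a normal semifinite trace on the weak closure of $I$ in its GNS representation.

Call a self-adjoint $a\in M(D)$ \emph{gapped} if its image in $M(D)/I$ has no spectrum in $J=[\frac18,\frac78]$. For self-adjoint $a\in D$ and $t>0$, let $a\langle t\rangle\in V$ be the orbit of $[(a-t)_+]$.

Suppose $a\in D$ is gapped, and let $s<t$ in $J$. Then $a\langle t\rangle\preceq a\langle s\rangle$. Choose a continuous $\psi\ge0$ which is positive on $[s,t]$ and supported in a sufficiently small neighbourhood of $J$. Then $[\psi(a)]\ll x$ for some $x\in\Cu(I)$, and
\[ [(a-s)_+]\ll[(a-t)_+]+[\psi(a)]. \]
Hence $a\langle s\rangle-a\langle t\rangle\in V_0$. So $t\mapsto d(a\langle t\rangle)$ is a decreasing real function on $J$. Let $N_a$ be its right continuous modification on $[\frac18,\frac78)$. It is constant when $a$ is a projection. It is unchanged if we apply the dual action to $a$, or conjugate $a$ by a unitary in $M(D)$.

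\begin{lemma}\label{lem:N}
Let $a,b\in D$ be gapped.
\begin{enumerate}
\item If $\|a-b\|<\eta<\frac18$, then $N_a(t+\eta)\le N_b(t)\le N_a(t-\eta)$ for $t\in[\frac14,\frac34]$.
\item If $ab=0$, then $N_{a+b}=N_a+N_b$.
\item If $y\in I_+$ and $[y]\ll x\in\Cu(I)$, then $N_a\le N_{a+y}\le N_a+\mu(x)$.
\item If $a\in I$, then $N_a(t)=\mu([(a-t)_+])$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s<t<u$ in $J$. Under the hypotheses of (1), (2) and (3) respectively, \eqref{eq:order} and the definition of $C$ give
\begin{gather*}
a\langle t+\eta\rangle\preceq b\langle t\rangle\preceq a\langle t-\eta\rangle,\\
a\langle u\rangle+b\langle u\rangle\preceq(a+b)\langle t\rangle\preceq a\langle s\rangle+b\langle s\rangle,\\
a\langle u\rangle\preceq(a+y)\langle t\rangle\preceq a\langle s\rangle+\overline{[y]}.
\end{gather*}
In each line, the outer terms differ by an element of $V_0$, so \eqref{eq:squeeze} applies. Letting $s,u\to t$ in the last two lines, we obtain (1)--(3) outside a countable set of values of $t$, and then everywhere by right continuity. Part (4) follows from \eqref{eq:mu}.
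\end{proof}

Call a projection $P\in M(D)$ \emph{diagonal} if it commutes with every $p_g$. An \emph{index pair} $(a,P)$ consists of a diagonal projection $P$ and a positive contraction $a\in P+D$ with $a-a^2\in\Lc$.

\begin{proposition}\label{prop:index}
There is a real valued function $\ind$ on the set of index pairs with the following properties.
\begin{enumerate}
\item $\ind(\beta_g(a),\beta_g(P))=\ind(a,P)$ for all $g\in G$.
\item If $aa'=0$ and $PP'=0$, then $\ind(a+a',P+P')=\ind(a,P)+\ind(a',P')$.
\item If $P\in D$ and $U\in M(D)$ is unitary, then $\ind(UaU^*,P)=\ind(a,P)$.
\item If $a-P\in\Lc$, then $\ind(a,P)=\tau(a-P)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a smooth increasing function $\varphi$ which is $0$ on $(-\infty,\frac38]$ and $1$ on $[\frac58,\infty)$. For gapped $a\in D$, put
\[ T(a)=\int\varphi'(t)N_a(t)\,dt. \]
By Lemma \ref{lem:N}(4), $T(a)=\tau(\varphi(a))$ when $a\in I$.

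\emph{Step 1: a relative version of $T$.} Let $P$ be diagonal. Say that a gapped $a\in P+D$ is \emph{finitely supported} if $a=a_0+P(1-P_K)$ for some finite $K\subseteq G$ and some $a_0\in P_KDP_K$. In this case put
\[ N_{a,P}=N_{a_0}-N_{PP_K},\qquad T(a,P)=\int\varphi'(t)N_{a,P}(t)\,dt. \]
By Lemma \ref{lem:N}(2), these do not depend on $K$. The inequalities in Lemma \ref{lem:N}(1) hold for the functions $N_{a,P}$ as well.

Consider the finitely supported elements in a ball of radius $1/20$. Comparing them all with one of their number shows that their functions $N_{a,P}$ are uniformly bounded on $[\frac14,\frac34]$. If two of them satisfy $\|a-b\|<\eta\le1/10$, then
\[ |T(a,P)-T(b,P)|\le2\eta\|\varphi'\|_\infty\big(N_{a,P}(\tfrac14)-N_{a,P}(\tfrac34)\big). \]
So $T(\cdot,P)$ is Lipschitz on this ball. The finitely supported elements are dense among the gapped elements of $P+D$, so $T(\cdot,P)$ extends continuously to all of the latter. The same estimate shows that $T$ is continuous. Hence $T(a,P)=T(a)-T(P)$ when $P\in D$.

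It is now clear that the analogues of (1) and (3) hold for $T(a,P)$. For (2), approximate $a-a'$ by
\[ P_K(a-a')P_K+(P-P')(1-P_K). \]
The positive and negative parts of this element are orthogonal, converge to $a$ and $a'$, and are finitely supported relative to $P$ and $P'$ for large $K$. So Lemma \ref{lem:N}(2) gives the analogue of (2).

\emph{Step 2: a trace formula.} We claim that
\begin{equation}\label{eq:krein}
T(P+k,P)=\tau\big(\varphi(P+k)-P\big)\qquad\text{for }k=k^*\in\Lc.
\end{equation}
The left side is continuous in $k$ for $\|\cdot\|_\Lc$. The right side is defined and continuous too. Indeed, on bounded intervals $\varphi$ agrees with a smooth compactly supported function, and we may apply Fourier inversion together with the bound $\|e^{ita}-e^{itb}\|_\Lc\le|t|\,\|a-b\|_\Lc$ from Duhamel's formula.

It therefore suffices to prove \eqref{eq:krein} on a dense set. We may first assume that $k\in P_KIP_K$ with $K$ finite. The element
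\[ y=Pk^2P+(1-P)k^2(1-P) \]
commutes with $P$ and dominates $k^2/2$. So $f_\varepsilon(y)kf_\varepsilon(y)\to k$ in $\Lc$ as $\varepsilon\to0$. Thus we may also assume that $hk=k$ for some positive contraction $h\in P_KIP_K$ commuting with $P$. Put $q=PP_K$ and $a=q+k$. Both commute with $h$.

Let $\nu$ be the measure on $(0,1]$ given by $\int\psi\,d\nu=\tau(\psi(h))$. It is finite on compact sets. Choose $r\in(0,1)$ with $\nu(\{r\})=0$, and let $\eta>0$ be small. Take a continuous partition of unity $\psi_1,\psi_2,\psi_3$ on $[0,1]$, with supports in $[0,r]$, $[r-\eta,r+\eta]$ and $[r,1]$ respectively. Since $k\psi_1(h)=k\psi_2(h)=0$, we have
\begin{align*}
a&=q\psi_1(h)+q\psi_2(h)+a\psi_3(h),\\
q&=q\psi_1(h)+q\psi_2(h)+q\psi_3(h).
\end{align*}
In each line the first and third terms are orthogonal and gapped, and the third lies in $I$. The middle term is positive, and its class is compactly contained in a class of $\mu$-value $\nu((r-2\eta,r+2\eta))$. By parts (2) and (3) of Lemma \ref{lem:N},
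\[ \Big|T(a)-T(q)-\tau\Big(\varphi\big(a\psi_3(h)\big)-\varphi\big(q\psi_3(h)\big)\Big)\Big|\le\nu\big((r-2\eta,r+2\eta)\big). \]
Let $\chi\in D^{**}$ be the spectral projection of $h$ at the point $1$. It commutes with $a$ and $q$. We have $\psi_3(h)\chi=\chi$ and $a(1-\chi)=q(1-\chi)$. Hence
\[ \varphi\big(a\psi_3(h)\big)-\varphi\big(q\psi_3(h)\big)=\varphi(a)-q=\varphi(P+k)-P. \]
Letting $\eta\to0$ proves \eqref{eq:krein}.

\emph{Step 3: the index.} If $(a,P)$ is an index pair, then $a$ is gapped. Also $a-\varphi(a)\in\Lc$, because $t-\varphi(t)$ is $t-t^2$ times a continuous function on $[0,1]$. Put
\[ \ind(a,P)=T(a,P)+\tau(a-\varphi(a)). \]
Both summands have properties (1)--(3), and (4) follows from \eqref{eq:krein}.
\end{proof}

\subsection{Cutting Along the Tree}

\begin{theorem}\label{thm:Fgraded}
Let $F$ be a free group and let $B$ be a unital $F$-graded C$^*$-algebra whose dual algebra $D$ is exact. Then $B$ is stably finite if and only if the dual action does not compress $\Cu(D)$.
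\end{theorem}

\begin{proof}
One direction is Lemma \ref{lem:easy}. For the other, suppose that there is no compression and that $B$ is not stably finite.

We may assume that $F$ is finitely generated. Indeed, by approximation, the closed span of the $B_g$ over some finitely generated subgroup $F_0$ is already not stably finite. Its dual algebra is an $F_0$-invariant subalgebra of $D$, and so it inherits both hypotheses.

If $v$ is a proper isometry, then
\[ \begin{pmatrix}v&1-vv^*\\0&v^*\end{pmatrix} \]
is a unitary which conjugates $\diag(1,1-vv^*)$ to $\diag(1,0)$. So, after passing to matrices, there are orthogonal projections $f\in B_1$ and $\hat e\in B$ such that $\hat e\ne0$ and $f+\hat e$ is unitarily equivalent to $f$. Here and below, the subscript $1$ refers to the neutral element of $F$.

\emph{Step 1: choice of the ideal.} By \cite{DH}, there are finitely supported functions on $F$ which converge pointwise to $1$ and define uniformly completely bounded multipliers of $\mathrm C^*_\lambda(F)$. Applying these multipliers to the second leg of $\delta(\hat e)$ shows that $\hat e$ is a limit of finite linear combinations of its Fourier coefficients $\hat e_g$. From $p_1\hat ep_g\hat ep_1\le p_1\hat ep_1$ we get $\hat e_g^*\hat e_g\le\hat e_1$. So $\hat e_gf_\varepsilon(\hat e_1)\to\hat e_g$ as $\varepsilon\to0$. Hence there are $\varepsilon>0$ and a finite sum
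\[ e'=\sum_g\big(b_gc+cb_g^*\big),\qquad c=f_\varepsilon(\hat e_1),\quad b_g\in\mathbb C\hat e_g, \]
with $\|e'-\hat e\|<1/4$. Let $e$ be the spectral projection of $e'$ for the interval $(\frac12,\infty)$. Then $e$ is orthogonal to $f$ and $\|e-\hat e\|<1$. So $e$ is unitarily equivalent to $\hat e$ in $B$, and there is a unitary $U\in B$ with
\[ U(f+e)U^*=f. \]

Let $I$ be the closed ideal of $D$ generated by the orbit $\{cp_g:g\in F\}$ of $c_0=cp_1$. The set $\{b\in B:bD\subseteq I\}$ is a closed ideal of $B$. It contains $c$, and hence it contains $e'$, $e$ and $\hat e$. In particular $p_1\hat ep_1\in I$, and $0\neq[c_0]\ll[p_1\hat ep_1]$. Thus the assumptions of Subsection \ref{sec:index} hold. Let $\tau$, $\Lc$ and $\ind$ be as constructed there.

We claim that
\begin{equation}\label{eq:positive}
\tau(p_1ep_1)>0.
\end{equation}
If not, then by invariance the closed ideal $I_0=\{k\in I:\tau(k^*k)=0\}$ contains every $ep_g$. So it contains $eD$, and hence also $\hat eD$. But then it contains $p_1\hat ep_1$ and the whole orbit of $c_0$. This contradicts $\tau\neq0$.

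\emph{Step 2: summability.} Each $cp_g$ lies in $\Lc$. It follows that $p_1e'\in\Lc$ and, by \eqref{eq:comm}, that the commutator $[P_H,e']$ lies in $\Lc$ for every almost invariant $H$. Since $e$ is a multiple of $e'$ in $B$, we have $p_1e\in\Lc$. Integrating around the part of the spectrum of $e'$ near $1$ gives
\[ [P_H,e]=\frac1{2\pi i}\oint(\zeta-e')^{-1}[P_H,e'](\zeta-e')^{-1}\,d\zeta\in\Lc. \]
As $f$ commutes with $P_H$, also $[P_H,f+e]\in\Lc$.

\emph{Step 3: the flux.} For almost invariant $H$, put
\[ a_H=UP_H(f+e)P_HU^*. \]
This is a positive contraction, and $a_H-fP_H\in D$ because $P_H$ commutes with $B$ modulo $D$. By Step 2,
\[ a_H-a_H^2=UP_H(f+e)(1-P_H)(f+e)P_HU^*\in\Lc. \]
So we may define
\[ m(H)=\ind(a_H,fP_H). \]
The dual action fixes $U$, $e$ and $f$. Hence $m(Hg)=m(H)$ for all $g\in F$, by Proposition \ref{prop:index}(1).

Suppose that $H_1,\dots,H_n$ is a partition of $F$ into almost invariant sets. The elements $a_{H_i}$ are mutually orthogonal, and
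\[ \sum_ia_{H_i}-f=-\sum_{i\neq j}UP_{H_i}(f+e)P_{H_j}U^*. \]
Each term on the right lies in $\Lc$ by Step 2, and has trace zero because $P_{H_j}P_{H_i}=0$. By parts (2) and (4) of Proposition \ref{prop:index},
\begin{equation}\label{eq:partition}
m(H_1)+\dots+m(H_n)=0.
\end{equation}

Let $\Sigma$ be a free basis of $F$. For $s\in\Sigma\cup\Sigma^{-1}$, let $H_s$ be the set of reduced words ending in $s$. These sets are almost invariant, and
\[ F=H_s\sqcup H_{s^{-1}}s,\qquad F=\{1\}\sqcup\bigsqcup_{s\in\Sigma}\big(H_s\sqcup H_{s^{-1}}\big). \]
Applying \eqref{eq:partition} to the first partition gives $m(H_s)+m(H_{s^{-1}})=0$. Applying it to the second then gives $m(\{1\})=0$. On the other hand, parts (3) and (4) of Proposition \ref{prop:index} give
\[ m(\{1\})=\ind(fp_1+p_1ep_1,\,fp_1)=\tau(p_1ep_1). \]
This contradicts \eqref{eq:positive}.
\end{proof}

\section{Crossed Products and Cuntz--Pimsner Algebras}

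It remains to identify the dual algebra in the cases of interest.

\begin{proof}[Proof of Theorems \ref{thm:Z} and \ref{thm:free}]
Write $G$ for the group and $\alpha$ for the action. Suppose first that $A$ is not unital. Then $\tilde A\rtimes_\lambda G$ is a split extension of the stably finite algebra $\mathrm C^*_\lambda(G)$ by $A\rtimes_\lambda G$. The image of an isometry in $\mathbb M_n(\tilde A\rtimes_\lambda G)$ in the quotient is a unitary, which lifts via the splitting. After multiplying by the inverse of this lift, the isometry has entries in the unitization of $A\rtimes_\lambda G$. So $A\rtimes_\lambda G$ is stably finite if and only if $\tilde A\rtimes_\lambda G$ is, and we may assume that $A$ is unital.

Let $B=A\rtimes_\lambda G$, with canonical unitaries $u_g$ and grading $B_g=Au_g$. The map
\[ A\otimes\K(\ell^2G)\to D,\qquad a\otimes E_{g,h}\mapsto u_gau_h^*\otimes E_{g,h}, \]
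is an isomorphism which carries $\alpha\otimes\Ad\rho$ to $\beta$. So $\Cu(D)\cong\Cu(A)$ equivariantly, and $D$ is exact when $A$ is. Theorem \ref{thm:free} now follows from Theorem \ref{thm:Fgraded}.

When $G=\Z$, the class $[p_0]=[1_A]$ is invariant and $\gamma$ corresponds to $\alpha^{-1}$. By Theorem \ref{thm:Zgraded}, $B$ fails to be stably finite exactly when $x+y\ll\alpha^{-1}(y)$ for some $x\neq0$ and some $y$. Put $z=\alpha^{-1}(y)$.
\end{proof}

In the presence of enough projections, we recover Brown's condition, without the AF or AH hypotheses of \cite{Brown}, \cite{Rainone14} and \cite{RS}.

\begin{corollary}
Let a free group $F$ act on a unital, stably finite C$^*$-algebra $A$ of real rank zero. If $F$ is non-abelian, assume that $A$ is exact. Then $A\rtimes_\lambda F$ is stably finite if and only if the subgroup of $\mathrm K_0(A)$ generated by the elements $x-gx$, for $x\in\mathrm K_0(A)$ and $g\in F$, meets $\mathrm K_0^+(A)$ only in $0$.
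\end{corollary}

\begin{proof}
Each element of $\Cu(A)$ is the supremum of an increasing sequence of classes of projections. So a compression exists if and only if there is one with $x=[q]$ and $z_j=[q_j]$ for projections $q\ne0$ and $q_j$. By stable finiteness, this happens if and only if some sum $\sum_j([q_j]-g_j[q_j])$ is a non-zero element of $\mathrm K_0^+(A)$. Every element of the subgroup in question is such a sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CP}]
Grade $B=\mathcal O_X$ by the gauge action \cite{Pimsner97}. Regard $A$ and $X$ as subsets of $B$, and let $X^i$ be the closed span of the $i$-fold products, with $X^0=A$. For $n\in\Z$, put
\[ D_n=\overline{\operatorname{span}}\{\xi\eta^*\otimes E_{n+i,n+j}:i,j\ge0,\ \xi\in X^i,\ \eta\in X^j\}. \]
This is a C$^*$-subalgebra of $D$ which has $A\otimes E_{n,n}$ as a full corner. So $\Cu(D_n)=\Cu(A)$. By covariance, $A$ lies in the closed span of $XX^*$. Hence $D_n\subseteq D_{n-1}$, and this inclusion induces $X_*$. The union of the $D_n$ is dense in $D$, and $\gamma(D_n)=D_{n+1}$. Thus $\Cu(D)$ is the inductive limit of copies of $\Cu(A)$ along $X_*$, and the canonical maps $\iota_n:\Cu(A)\to\Cu(D)$ satisfy $\gamma\iota_n=\iota_nX_*$. Neither $X_*$ nor $\iota_n$ sends a non-zero element to zero.

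A relation as in the statement therefore gives condition (2) of Theorem \ref{thm:Zgraded}. Conversely, suppose that $x+y+\gamma z\ll\gamma y+z$ in $\Cu(D)$, with $x\ne0$. For a suitable $\iota=\iota_n$, we can find $0\neq x_1\ll x_2$, $y_0\ll y_1\ll y_2$ and $z_0\ll z_1\ll z_2$ in $\Cu(A)$ with
\[ \iota(x_2+y_2+X_*z_2)\le x+y+\gamma z\le\iota(X_*y_0+z_0). \]
By the description of inductive limits in \cite{CEI}, there is a $k\ge0$ such that
\[ X_*^k(x_1+y_1+X_*z_1)\le X_*^k(X_*y_0+z_0)\ll X_*^k(X_*y_1+z_1). \]
So $X_*^kx_1$, $X_*^ky_1$ and $X_*^kz_1$ satisfy the required relation.
\end{proof}

We turn to the example for $\Z^2$. It is built from the action of the Weyl operators on the Toeplitz algebra.

\begin{proof}[Proof of Theorem \ref{thm:Z2}]
Let $S$ be the unilateral shift on $\ell^2(\mathbb N)$, let $\mathcal T=\mathrm C^*(S)$, and let $\sigma:\mathcal T\to C(\mathbb T)$ be the symbol map. For a sequence of weights $\omega$ with $\omega_0=0$, let $S_\omega$ be the weighted shift sending the $(j-1)$st basis vector to $\omega_j$ times the $j$th. For $\omega_j=\sqrt j$ and $\xi\in\mathbb C$, the operator $R_\xi=\xi S_\omega+\bar\xi S_\omega^*$ is essentially self-adjoint on the finitely supported vectors. The Weyl operators $W_\xi=e^{iR_\xi}$ satisfy
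\[ W_\xi W_\zeta=e^{-2i\operatorname{Im}(\bar\xi\zeta)}\,W_\zeta W_\xi. \]

Define finite rank operators $R_{\xi,n}$ in the same way, using the weights $\sqrt j\,\min\{1,(2-j/n)_+\}$. They converge to $R_\xi$ on a core, so $e^{itR_{\xi,n}}\to e^{itR_\xi}$ strongly. The commutators of $S$ with $S_\omega$ and $S_\omega^*$ are weighted shifts with weights $\omega_{j+1}-\omega_j$. For the original and the truncated weights, these differences agree when $j<n$ and are $O(n^{-1/2})$ when $j\ge n$. Hence $[R_{\xi,n},S]$ converges in norm to a compact operator. It follows that
\[ e^{iR_{\xi,n}}Se^{-iR_{\xi,n}}=S+i\int_0^1e^{itR_{\xi,n}}[R_{\xi,n},S]e^{-itR_{\xi,n}}\,dt \]
converges in norm to an element of $S+\K$. So $\Ad W_\xi$ is an automorphism of $\mathcal T$ which fixes all symbols, and it is a pointwise limit of conjugations by unitaries in $1+\K$.

Fix an irrational number $\theta$, and let $\Z^2$ act on $\mathcal T$ by the commuting automorphisms $\Ad W_1$ and $\Ad W_{i\pi\theta}$. Put
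\[ A=\{(a,b)\in\mathcal T\oplus\mathcal T:\sigma(a)(\zeta)=\sigma(b)(\bar\zeta)\text{ for all }\zeta\in\mathbb T\}. \]
Let $\Z^2$ act as above on the first coordinate and trivially on the second. This is an action by approximately inner automorphisms of $A$. The algebra $A$ is of Type I. It is quasidiagonal because it is generated by $\K\oplus\K$ and $S\oplus S^*$, and the latter is a finite rank perturbation of a unitary.

Consider first the extension
\[ 0\to\K\rtimes\Z^2\to\mathcal T\rtimes\Z^2\to C(\mathbb T)\otimes C(\mathbb T^2)\to0. \]
Its ideal is $\K\otimes A_\theta$, where $A_\theta$ is the irrational rotation algebra. By \cite{PV80} and \cite{Rieffel}, the trace $\mathrm{tr}$ identifies $\mathrm K_0(A_\theta)$ with $\Z+\theta\Z$ as an ordered group. Let $\partial$ be the index map of the extension, let $u=[\sigma(S^*)]\in\mathrm K_1(C(\mathbb T))$, and define
\[ \kappa:\mathrm K_0(C(\mathbb T^2))\to\mathrm K_0(A_\theta),\qquad\kappa(y)=\partial(u\times y). \]
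Then $\kappa[1]=[1]$.

We claim that $\kappa$ is surjective. The inclusion $\mathbb C\to\mathcal T$ is an isomorphism on K-theory. By two applications of the Pimsner--Voiculescu sequence \cite{PV80}, so is the inclusion $C(\mathbb T^2)=\mathrm C^*(\Z^2)\to\mathcal T\rtimes\Z^2$. Hence the quotient map in the extension is injective on K-theory, and $\partial$ is surjective. The domain of $\partial$ is the sum of $u\times\mathrm K_0(C(\mathbb T^2))$ and $[1]\times\mathrm K_1(C(\mathbb T^2))$, and $\partial$ vanishes on the second summand. This proves the claim.

Write $\mathrm K_0(C(\mathbb T^2))=\Z[1]\oplus\Z b$, where $b$ is the Bott element. By the claim, $\mathrm{tr}\,\kappa(b)$ is irrational, and in particular it is non-zero. Choose $n\in\Z$ with $n\,\mathrm{tr}\,\kappa(b)>1$, and put $y=nb-[1]$. Then $\kappa(y)$ has positive trace, so it is the class of a non-zero projection. Also $-y$ is the class of a line bundle over $\mathbb T^2$.

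Finally, $A\rtimes\Z^2$ is an extension of $C(\mathbb T)\otimes C(\mathbb T^2)$ by $(\K\otimes A_\theta)\oplus(\K\otimes C(\mathbb T^2))$. By naturality under the two coordinate maps, its index map sends $u\times y$ to $(\kappa(y),-y)$. This is the class of a non-zero projection over the ideal, and it vanishes in $\mathrm K_0(A\rtimes\Z^2)$ by exactness of the six term sequence. So the unital algebra $A\rtimes\Z^2$ is not stably finite.
\end{proof}

The obstruction in this example is carried by the Bott element, which is a two dimensional class. This suggests that homological dimension determines the scope of Theorem \ref{thm:free}.

\begin{question}
Which groups $G$ have the property that, for every action on a unital exact C$^*$-algebra $A$ which does not compress $\Cu(A)$, the algebra $A\rtimes_\lambda G$ is stably finite? Must such a group have rational homological dimension at most one?
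\end{question}

\end{document}
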